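\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Dd}{\mathcal D}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\pb}[3][\la]{\{#2\,_{#1}\,#3\}}
\newcommand{\br}[2]{[#1\,_{\la}\,#2]}
\DeclareMathOperator{\Zhu}{Zhu}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\gr}{gr}
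\DeclareMathOperator{\wt}{wt}

\title{\textbf{\large CHIRALIZATION OF STAR PRODUCTS\\ BEYOND LINEAR POISSON BRACKETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Castellan proved that every graded star-product on the symmetric algebra of a Lie algebra has a chiralization. We extend this to all polynomial Poisson algebras generated in degrees $0$ and $1$, with brackets of any polynomial degree, and we show that the statement for general polynomial Poisson algebras is false. We construct a graded Poisson bracket of polynomial degree two on $\CC^{39}$ such that no freely generated graded Poisson vertex algebra lifting it can be quantized, even formally and modulo $\e^5$. In particular, Kontsevich's existence theorem has no analogue for the arc spaces of Poisson structures on affine space. The same Poisson algebra is not the $C_2$-algebra of any vertex algebra.
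\end{abstract}

\section{Introduction}

The Zhu functor \cite{Zhu} turns vertex algebras into associative algebras, and Poisson vertex algebras into Poisson algebras. A chiralization of a star-product $\star$ on a Poisson algebra $\Aa$ goes the other way: it deforms a Poisson vertex algebra over $\Aa$ so that the Zhu functor returns $\star$. Castellan \cite{Cas} introduced this notion and proved that every graded star-product on the symmetric algebra of a Lie algebra, or of a central extension, has a chiralization. These Poisson brackets are at most linear. By Kontsevich's theorem \cite{Kon} every polynomial Poisson bracket has a star-product, so one would like to remove the linearity assumption.

We work with graded polynomial Poisson algebras $\Aa$ whose bracket has degree $-1$, and we allow generators of degree $0$. A \emph{lift} of $\Aa$ is a graded Poisson vertex algebra structure on the differential polynomials in the generators of $\Aa$, with Zhu algebra $\Aa$. The basic example is the \emph{arc lift}, given by $\pb ab=\{a,b\}$ for $a,b\in\Aa$. Our first result extends Castellan's existence theorem.

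\begin{main}\label{thm:A}
Let $\Aa$ be a graded polynomial Poisson algebra.
\begin{enumerate}[(a)]
\item Let $V$ be a quantization of a lift $\Vv$ of $\Aa$. Then $\gr\Zhu(V)=\Aa$, and the star-product defined by any quantization map $\Aa\to\Zhu(V)$ has a chiralization on $\Vv$.
\item If $\Aa$ is generated in degrees $0$ and $1$, then every graded star-product on $\Aa$ has a chiralization on the arc lift.
\end{enumerate}
\end{main}

The algebras in (b) are the symmetric algebras of free Lie algebroids over affine space. Lie algebras are the case where the base is a point. Our main result is that chiralization fails at the next step.

\begin{main}\label{thm:B}
There is a polynomial Poisson algebra $\Bb$ on $39$ generators, with a grading in which the generators have positive degree and their brackets are polynomials of degree at most two, such that:
\begin{enumerate}[(a)]
\item No lift of $\Bb$ has a deformation modulo $\e^5$ into a vertex algebra. In particular, the arc lift has no formal quantization, and none of the star-products on $\Bb$ has a chiralization on any lift.
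\item No vertex algebra $U$ has $U/C_2(U)\cong\Bb$ as a Poisson algebra.
\end{enumerate}
Part (a) also holds for a second grading of $\Bb$, in which it is generated in degrees $0$, $1$ and $2$.
\end{main}

So Castellan's theorem is optimal in the polynomial degree of the bracket, and Theorem \ref{thm:A}(b) is optimal in the degree of the generators. In Theorem \ref{thm:B}(a) the deformation need not respect any grading. The Poisson vertex algebra is graded and freely generated, as in Castellan's theorem, and we make no claim in (a) about other ones. Part (b) assumes nothing about $U$. We have not tried to minimize the number of generators.

\subsection{Quantization of Poisson vertex algebras}

The problem of quantizing Poisson vertex algebras was formulated by Li \cite{Li04}, and a chiral version of Kontsevich's formality theorem was proposed by Tamarkin \cite{Tam}. The possibility of a Kontsevich-type theorem is raised again in \cite[Section 1.1]{Cas} and by Butson and Nair \cite[Section 1.1]{BN}. A three-dimensional Poisson sigma model intended to produce quantizations was introduced in \cite{KZ} and applied to $W$-algebras in \cite{GWB}.

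For smooth varieties, the obstructions we know of in the literature are global. Chiral differential operators are obstructed by a Pontryagin class \cite{GMS,BD}, and for an affine symplectic variety the obstructions lie in $H^4_{\mathrm{dR}}$ \cite{BN}. Both vanish on affine space. Theorem \ref{thm:B} gives an obstruction on affine space itself. It rules out any chiral formality theorem which would imply that all polynomial Poisson vertex brackets can be quantized.

The example starts from the contraction of $\mathfrak{so}_4$ to the Euclidean Lie algebra, with the contraction parameter $s$ treated as a generator. We add two generators whose bracket is the quadratic Casimir. A similar device was used by Willwacher \cite{Wil} to obstruct the quantization of modules. The Casimir then has to become a Segal--Sugawara vector, which forces the critical level. At that level, covariance under rescaling of $s$ requires the term $(\del s)^2/s$, which is not a polynomial. The remaining generators exclude the other ways of cancelling this term.

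Theorem \ref{thm:A} is closer to known results. Part (a) adapts the arguments of \cite[Section 4.3]{Cas} and \cite{DK06}. Part (b) uses the idea of pulling back chiral differential operators along an anchor map, which comes from the theory of vertex and chiral algebroids \cite{GMS,BD}. Zhu algebras of vertex algebroids were studied in \cite{ACM}.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} fixes the definitions. Theorem \ref{thm:A} is proved in Section \ref{sec:existence}. Theorem \ref{thm:B} is proved in Section \ref{sec:counter}, which is independent of Section \ref{sec:existence}.

\paragraph{Notation.} The ground field is $\CC$. Iterated non-associative products are nested from the right.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lifts and deformations}

A \emph{graded polynomial Poisson algebra} is a polynomial algebra $\Aa$ on finitely many homogeneous generators $u_\alpha$ of non-negative integer degree, with a Poisson bracket of degree $-1$. Put $\Jet(\Aa)=\CC[\del^iu_\alpha\mid i\geq0]$, with $\del$ of degree $0$. The \emph{order} of a monomial is its total number of derivatives. The monomials of positive order span an ideal $\Jj$, and $\Jet(\Aa)/\Jj=\Aa$.

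\begin{defi}
A \emph{lift} of $\Aa$ is a Poisson vertex algebra $\Vv$ with underlying differential algebra $\Jet(\Aa)$, whose $\la$-bracket has degree $-1$ (with $\deg\la=0$) and satisfies $\pb ab|_{\la=0}\equiv\{a,b\}$ modulo $\Jj$ for $a,b\in\Aa$.
\end{defi}

\begin{defi}
A \emph{deformation of $\Vv$ modulo $\e^N$} is a vertex algebra $V$ over $\CC[\e]/(\e^N)$, free as a module, such that $V/\e V=\Vv$ as a commutative vertex algebra and $\e^{-1}\br ab$ reduces to the $\la$-bracket of $\Vv$.
\end{defi}

In a deformation we write $\pb ab=\e^{-1}\br ab$, and we denote the normally ordered product by juxtaposition. If $N=5$, these operations descend to $V/\e^3V$. There the bracket is sesquilinear and skewsymmetric, and the vertex algebra axioms in the form of \cite{BK} give
\begin{align}
\pb a{\pb[\mu]bc}&=\pb[\la+\mu]{\pb ab}c+\pb[\mu]b{\pb ac},\label{eq:jacobi}\\
ab-ba&=\e\int_{-\del}^0\pb ab\,d\la,\label{eq:comm}\\
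(ab)c-a(bc)&=\e\Big(\int_0^\del d\la\,a\Big)\pb bc+\e\Big(\int_0^\del d\la\,b\Big)\pb ac,\label{eq:assoc}\\
\pb a{bc}&=\pb ab c+b\pb ac+\e\int_0^\la\pb[\mu]{\pb ab}c\,d\mu.\label{eq:wick}
\end{align}

\begin{defi}
A \emph{quantization} of $\Vv$ is a vertex algebra $V$ with an exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ such that $\del F_i\subset F_i$, ${:}F_iF_j{:}\subset F_{i+j}$, $\br{F_i}{F_j}\subset F_{i+j-1}[\la]$ and $\gr V=\Vv$. For any filtered space $M$, a \emph{quantization map} is a filtered linear map $\gr M\to M$ inducing the identity on $\gr M$.
\end{defi}

\subsection{The Zhu algebra and chiral star-products}

Let $V$ be a quantization. We use the $(-1,\hbar)$-product of \cite{Cas} at $\hbar=1$:
\begin{equation}\label{eq:star}
a*b=\operatorname{Res}_x\frac{e^x}{e^x-1}Y(a,x)b={:}ab{:}+\tfrac12a_{(0)}b+\tfrac1{12}a_{(1)}b+\cdots.
\end{equation}
It is unital, has $\del$ as a derivation, and induces the commutative product on $\gr V$. Put $J_m=\sum_{i+j\leq m}(\del F_i)*F_j$ and $J=\bigcup_mJ_m$. The commutator and associator formulae of \cite[Section 3.2]{Cas} imply that, for $a\in F_i$, $b\in F_j$ and $c\in F_l$,
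\begin{equation}\label{eq:zhu}
a*b-b*a-a_{(0)}b\in\del F_{i+j-1},\qquad (a*b)*c-a*(b*c)\in J_{i+j+l-1}.
\end{equation}
The Zhu algebra is the associative algebra $\Zhu(V)=(V/J,*)$, with the quotient filtration.

A \emph{graded star-product} on $\Aa$ is a unital associative product $a\star b=ab+\sum_{r\geq1}B_r(a,b)$, where $B_r$ has degree $-r$ and $B_1(a,b)-B_1(b,a)=\{a,b\}$. Pulling back a product along a quantization map gives a graded star-product. One always exists, because the $r$-th term of Kontsevich's formula \cite{Kon} is built from $r$ copies of the bracket.

\begin{defi}
A \emph{chiralization} of $\star$ on a lift $\Vv$ is a quantization $V$ of $\Vv$ with a quantization map $\phi\colon\Vv\to V$ such that $\phi\del=\del\phi$, $\phi(\Jj)=J$, and the induced map $(\Aa,\star)\to\Zhu(V)$ is an algebra isomorphism.
\end{defi}

\begin{oss}\label{oss:definition}
Pulling back the sum $\hbar$-bracket of $V$ along $\phi$ gives a chiral star-product in the sense of \cite[Section 4.3]{Cas}. Conversely, a chiral star-product in that sense includes a star-deformation of $\Vv$, and so gives a deformation modulo $\e^N$ for every $N$. Our existence and non-existence statements therefore both hold with the definition of \cite{Cas}.
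\end{oss}

\section{Chiralization for non-linear brackets}\label{sec:existence}

\subsection{Lifting quantization maps}

\begin{lemma}\label{lem:grJ}
If $V$ is a quantization of a lift of $\Aa$, then $\gr J=\Jj$. Hence $\gr\Zhu(V)=\Aa$.
\end{lemma}
\begin{proof}
Lift the generators $u_\alpha$ to $V$, and order the letters $\del^iu_\alpha$ so that those with $i>0$ come first. The ordered $*$-monomials form a basis of $V$ adapted to the filtration. Call such a monomial \emph{derived} if it begins with a letter having $i>0$. Derived monomials lie in $J$, and their symbols form a basis of $\Jj$. So it suffices to show that those of degree $m$ span $J_m$ modulo $J_{m-1}$.

Since $(\del a)_{(0)}=0$, equation \eqref{eq:zhu} gives, in total degree $m$,
\begin{equation}\label{eq:swap}
b*(\del a*c)\equiv(b*\del a)*c\equiv(\del a*b)*c\equiv\del a*(b*c)\pmod{J_{m-1}}.
\end{equation}
For a letter $u$ it follows that $\del(u*a)*b\equiv\del u*(a*b)+\del a*(u*b)$. By induction on the length of a monomial, $J_m/J_{m-1}$ is spanned by the elements $\del u*b$ with $u$ a letter.

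The class of $\del u*b$ depends only on the symbol of $b$, so we may take $b$ to be an ordered monomial. If $\del u*b$ is not ordered, then $b=\del u'*b'$ with $\del u'<\del u$. By \eqref{eq:swap}, $\del u*b\equiv\del u'*(\del u*b')$. Replacing $\del u*b'$ by the ordered monomial with the same symbol gives a derived monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
Let $\hat\phi\colon\Aa\to\Zhu(V)$ be a quantization map. Choose complements $\Aa=\CC1\oplus\Aa_+$ and $\Jj=\del\Vv\oplus\mathcal N$, homogeneous for degree and order. The operator $\del$ raises the order and is injective on $\Aa_+\oplus\Jj$. Hence
\[
\Vv=\CC1\oplus\bigoplus_{r\geq0}\del^r(\Aa_+\oplus\mathcal N).
\]
By Lemma \ref{lem:grJ}, for homogeneous $a\in\Aa_+$ the class $\hat\phi(a)$ has a representative with symbol $a$, and every homogeneous element of $\mathcal N$ is the symbol of an element of $J$. Use these choices to define $\phi$ on a homogeneous basis of $\Aa_+\oplus\mathcal N$. Extend it by $\phi(1)=1$ and $\phi\del=\del\phi$.

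Then $\phi$ is a quantization map. We have $\phi(\Jj)\subset J$ because $\del V\subset J$, and equality holds because $\gr J=\Jj$. The induced map on the quotients is $\hat\phi$.
\end{proof}

\subsection{Generators of degree zero and one}

Let $\Aa=\Oo[\xi_1,\dots,\xi_r]$, where $\Oo=\CC[x_1,\dots,x_m]$, $\deg x_i=0$ and $\deg\xi_a=1$. Then $\{\Oo,\Oo\}=0$, each $\rho_a=\{\xi_a,\cdot\}$ is a derivation of $\Oo$, and $\{\xi_a,\xi_b\}=\sum_lc_{ab}^l\xi_l$ with $c_{ab}^l\in\Oo$. Call a skewsymmetric matrix $\omega$ over $\Oo$ a \emph{cocycle} if
\begin{equation}\label{eq:cocycle}
\sum_{\mathrm{cyclic}(a,b,c)}\Big(\rho_a(\omega_{bc})+\sum_lc_{bc}^l\,\omega_{al}\Big)=0.
\end{equation}
In a filtered associative algebra with associated graded Poisson algebra $\Aa$, any representatives of the $\xi_a$ satisfy
\begin{equation}\label{eq:presentation}
[\xi_a,f]=\rho_a(f)\quad(f\in\Oo),\qquad[\xi_a,\xi_b]=\sum_lc_{ab}^l\xi_l+\omega_{ab}
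\end{equation}
for some $\omega$, which is a cocycle by the Jacobi identity. Together with the product of $\Oo$, these relations present the algebra, because they reduce every word to ordered monomials and those are linearly independent.

We use the PBW theorem of De Sole and Kac \cite[Theorem 3.9]{DK05}. Let $R$ be a $\CC[\del]$-module graded by positive integers, with a sesquilinear, skewsymmetric bracket $R\otimes R\to T(R)[\la]$ that strictly lowers the grading. Extend the product and the bracket to the tensor algebra $T(R)$ by quasi-associativity and the Wick formulae. Suppose that the Jacobi identity for $a,b,c\in R$ holds modulo reordering relations of grade less than the total grade of $a,b,c$. Then the quotient of $T(R)$ by the reordering relations is a vertex algebra with a basis of ordered monomials.

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
Consider the $\beta\gamma$-system with generators $x_i,\pi_i$ and $\br{\pi_i}{x_j}=\delta_{ij}$. It contains $\Jet(\Oo)$. The fields $\beta_a=\sum_i{:}\rho_a(x_i)\pi_i{:}$ satisfy $\br{\beta_a}{x_i}=\rho_a(x_i)$. Since $[\rho_a,\rho_b]=\sum_lc_{ab}^l\rho_l$, they also satisfy
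\[
\br{\beta_a}{\beta_b}=\sum_l{:}c_{ab}^l\beta_l{:}+\kappa_{ab}(\la),\qquad\kappa_{ab}(\la)\in\la\Oo\oplus\Oo\,\del\Oo.
\]
For a cocycle $\omega$, define a bracket on the free $\CC[\del]$-module $R$ generated by the $x_i$ and $\xi_a$ by
\[
\br{x_i}{x_j}=0,\qquad\br{\xi_a}{x_i}=\rho_a(x_i),\qquad\br{\xi_a}{\xi_b}=\sum_l{:}c_{ab}^l\xi_l{:}+\kappa_{ab}(\la)+\omega_{ab}.
\]
Elements of $\Jet(\Oo)$ are represented by symmetric tensors, so these formulae define a skewsymmetric bracket. It lowers the grading in which the $x_i$ have grade $1$ and the $\xi_a$ have a sufficiently large common grade.

We check the Jacobi identity on generators, first for $\omega=0$. Give $x_i$ conformal weight $0$, and give $\xi_a,\del,\la,\mu$ conformal weight $1$. The Jacobiator has conformal weight at most $1$. After reordering it is therefore $\sum_lg_l\xi_l+g$, with $g_l\in\Oo$ and $g\in\Jet(\Oo)[\la,\mu]$. The $g_l$ come only from the Leibniz rule, so they vanish by the Jacobi identity of $\Aa$. The substitution $\xi_a\mapsto\beta_a$ respects all the operations and relations used. It sends $g$ to a Jacobiator of the $\beta\gamma$-system, so $g=0$.

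The terms involving $\omega$ have conformal weight one less. They occur only for three generators $\xi$, again come only from the Leibniz rule, and add up to the left-hand side of \eqref{eq:cocycle}.

We obtain a freely generated vertex algebra $V^\omega$. Filtered by the number of factors $\xi$, it is a quantization of the arc lift. We have $\Oo\,\del\Oo\subset J$, and \eqref{eq:star} gives ${:}f\xi_l{:}=f*\xi_l+\frac12\rho_l(f)$. By \eqref{eq:zhu} and Lemma \ref{lem:grJ}, $\Zhu(V^\omega)$ has the presentation \eqref{eq:presentation} with cocycle $\omega+\omega^0$, where $\omega^0_{ab}=\frac12\sum_l\rho_l(c_{ab}^l)$. Taking $\omega=0$ shows that $\omega^0$ is a cocycle.

Now let $\star$ be a graded star-product, with cocycle $\omega$. Matching generators gives an isomorphism $(\Aa,\star)\to\Zhu(V^{\omega-\omega^0})$. It is a quantization map, so part (a) applies.
\end{proof}

\section{A Poisson algebra that cannot be chiralized}\label{sec:counter}

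\subsection{The Poisson algebra}

Indices $a,b,c,l$ run over $1,2,3$ and are summed when repeated, and $\eta_{abc}$ is the Levi-Civita symbol. The algebra $\Bb$ has three generators $h_a$ and three \emph{blocks} of twelve generators,
\[
k^i_a,\quad p^i_a,\quad s_i,\quad y_i,\quad P_i,\quad Q_i,\quad d_i,\quad N_i\qquad(i=1,2,3).
\]
We call $h,k^i,p^i$ the \emph{vectors} and $d_i,N_i$ the \emph{currents}. Let $\ft$ be the span of the currents, and let $e_i,f_i\in\ft^*$ be the basis dual to $d_i,N_i$. We assign a weight in $\ft^*$ and two degrees to each generator:
\[
\begin{array}{c|ccccccc}
&h_a,\ k^i_a&d_i,\ N_i&p^i_a&s_i&y_i&P_i&Q_i\\\hline
\wt&0&0&e_i&2e_i&\sqrt2f_i&f_i&2e_i-f_i\\
\Delta&1&1&1&0&0&2&1\\
\deg&1&1&2&2&1&2&3
\end{array}
\]
Generators of weight zero are called \emph{neutral}. For $n\in\ft$ and any generator $u$, put $\{n,u\}=\wt(u)(n)\,u$. Put $\{h_a,h_b\}=\eta_{abc}h_c$. Within each block, omitting the index $i$, put
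\begin{equation}\label{eq:brackets}
\begin{gathered}
\{k_a,k_b\}=\eta_{abc}k_c,\qquad\{k_a,p_b\}=\eta_{abc}p_c,\qquad\{p_a,p_b\}=\eta_{abc}\,sk_c,\\
\{P,Q\}=\Omega:=p\cdot p+s\,(k\cdot k+h\cdot h).
\end{gathered}
\end{equation}
All brackets of generators not determined by these and skewsymmetry are zero.

\begin{prop}\label{prop:poisson}
These formulae define a Poisson bracket of degree $-1$ for both $\Delta$ and $\deg$. In suitable $\deg$-homogeneous coordinates, the brackets of generators have polynomial degree at most two.
\end{prop}
\begin{proof}
The first line of \eqref{eq:brackets} is the Lie algebra $\mathfrak{so}_3\otimes\CC[\sqrt s]$ over $\CC[s]$, with $p=\sqrt s\,k$. The element $\Omega$ commutes with every generator other than the currents, since
\[
\{p_a,\Omega\}=2s\,\eta_{abc}(p_bk_c+k_bp_c)=0.
\]
So the Jacobi identity holds before the currents are added. All brackets are additive in the weight. Hence $\ft$ acts by commuting Poisson derivations, and $\Bb$ is the semidirect product. The degrees are read from the table.

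Only $\{P,Q\}$ is cubic. In each block replace $P$ and $Q$ by $P'=P+k\cdot k+h\cdot h$ and $Q'=Q-sN$. The nonzero brackets involving the new coordinates are
\begin{gather*}
\{P',Q'\}=p\cdot p+sP',\qquad\{p_a,P'\}=2\eta_{abc}k_bp_c,\qquad\{N,P'\}=P'-k\cdot k-h\cdot h,\\
\{d,Q'\}=2Q',\qquad\{N,Q'\}=-Q'-sN,\qquad\{y,Q'\}=\sqrt2\,sy.\qedhere
\end{gather*}
\end{proof}

We keep the original coordinates from now on. The Lie algebra $\kk=\mathfrak{so}_3^{\oplus4}$ spanned by the $h_a$ and $k^i_a$ acts linearly on the generators. Note that $\deg-\Delta$ is an additive function of the weight, because the $e_i,f_i,\sqrt2f_i$ are linearly independent over $\mathbb Q$.

\subsection{A choice of generators}

Let $\Vv$ be a lift of $\Bb$, for either of the two gradings. Suppose that $V$ is a deformation of $\Vv$ modulo $\e^5$, and put $K=\CC[\e]/(\e^3)$. Choose representatives in $V$ of the generators. A \emph{monomial} now means a normally ordered product of derivatives of generators, averaged over all orderings of its factors. Monomials form a $K$-basis of $V/\e^3V$, on which $\del$ acts as in $\Jet(\Bb)$. The \emph{type} of a monomial is the list of its factors with derivatives ignored. The variables $\la,\mu$ are given order $1$.

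Equations \eqref{eq:comm}--\eqref{eq:wick} and skewsymmetry give the following rule. To expand the bracket of two monomials, one brackets a factor of the first with a factor of the second, and then performs some number of \emph{contractions}. A contraction replaces two of the factors present by their bracket. It carries a factor $\e$ and an integral, which raises the order by one. The terms without contractions are given by the Leibniz rules. Products of monomials are expanded in the same way.

In particular, no operation lowers the order. Let $W$ be the completion of $V/\e^3V$ with respect to the order. The operations extend to $W$, with brackets in $W[[\la]]$. Let $E^m\subset W$ consist of the series in which every term has order plus exponent of $\e$ at least $m$. Then $\gr_EW=\Jet(\Bb)\otimes K$. If the generators are changed by elements of $E^1$, their monomials are still a topological basis of $W$, and the rule above still applies.

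\begin{lemma}\label{lem:symmetry}
The generators can be chosen in $W$ so that they are homogeneous modulo $\e$, and their brackets, expanded in monomials, are additive in the weight and $\kk$-equivariant.
\end{lemma}
\begin{proof}
For $x\in W$, the zero mode $\pb x\cdot|_{\la=0}$ commutes with $\del$ and is a derivation of the product and of the bracket. If $x$ represents an element of $\ft\oplus\kk$, its zero mode induces the linear action of that element on $\gr_EW$.

Choose $n\in\ft$ on which distinct weights of monomials take distinct values. Its zero mode is diagonalizable on $\gr_EW$, hence locally finite on each $W/E^m$. The limits of its generalized eigenspaces are closed subspaces $W_\nu$, indexed by the weights, and all operations are additive in $\nu$. Replace each generator $u$ by its component in $W_{\wt(u)}$. Then $W_\nu$ is the closed span of the monomials of weight $\nu$. The generators remain homogeneous modulo $\e$, since the zero mode of $n$ has degree zero on $\Vv$.

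Let $\mathfrak L$ be the Lie algebra of $K$-linear derivations of the product and bracket which commute with $\del$, preserve the $E^m$ and the $W_\nu$, preserve the degree modulo $\e$, and act on $\gr_EW$ as an element of $\kk$. The zero modes of the $h_a$ and $k^i_a$ show that $\mathfrak L\to\kk$ is onto. Its kernel is complete for the filtration induced by $E$. Each graded piece of the kernel embeds in the space of linear maps from the span of the generators to $\gr_EW$, so it is a locally finite $\kk$-module.

By Whitehead's lemmas, $H^1(\kk,M)=H^2(\kk,M)=0$ for locally finite $M$. The vanishing of $H^2$ gives a section $\kk\to\mathfrak L$, by successive approximation. The elements of $W_\nu$ that have a given degree modulo $\e$ then form a complete filtered $\kk$-module with locally finite graded pieces. The vanishing of $H^1$ lets us choose the generators equivariantly in these modules.
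\end{proof}

Fix such generators, and write $\pb uv=\sum_{j=0}^2\e^j\pb uv_j$, where each $\pb uv_j$ is a series of monomials with coefficients in $\CC[[\la]]$. The bracket $\pb\cdot\cdot_0$ is that of the completion of $\Vv$. The order zero part of $\pb uv_0$ is $\{u,v\}$, which we call the \emph{standard} bracket. For either grading, additivity of the weight gives
\begin{equation}\label{eq:Delta}
\Delta(\pb uv_0)=\Delta(u)+\Delta(v)-1.
\end{equation}
We write ``$X$ has $\Delta\geq r$'' if this holds for every monomial of $X$.

Now fix one block and omit its index. The table of weights gives three facts, valid at all orders in $\e$.
\begin{enumerate}[(M1)]
\item Apart from neutral factors, a monomial of weight $e$, $f$ or $2e-f$ has type $p$, $P$ or $Q$ respectively. A monomial of weight $2e$ has type $s$, $pp$ or $PQ$.
\item A monomial with $\Delta=0$ involves only generators from $Z=\{s_i,y_i\mid i=1,2,3\}$, and is $\kk$-invariant. So the bracket of a vector with a $\kk$-invariant generator has $\Delta\geq1$.
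\item For $z\in Z$, every monomial of $\pb zP$ contains $P$, and every monomial of $\pb zQ$ contains $Q$.
\end{enumerate}
In power series, $\sigma$ stands for $\del$ acting on $s$, and has order $1$.

\begin{lemma}\label{lem:S}
We have
\begin{equation}\label{eq:S}
S(\mu):=\pb[\mu]PQ=\gamma(\mu,\del)s+S_0+\e S_1+\e^2S_2,
\end{equation}
where $\gamma\in\e K[[\mu,\sigma]]$, $S_1$ has $\Delta\geq2$, and $S_2$ has $\Delta\geq1$. The terms of $S_0$ have type $p\cdot p$ or $s\,v\cdot v$ with $v$ a neutral vector, and the order zero part of $S_0$ is $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:Delta}, (M2) and (M3), $\pb zu_0=0$ for $z\in Z$ and every generator $u$ that is not a current.

We claim that an element $X$ with $\pb zX_0=0$ for all $z\in Z$ contains no currents. Otherwise, let $X'$ be the part of lowest order among the terms of $X$ that contain a current. For $(z,n)=(s_i,d_i)$ or $(y_i,N_i)$, the part of $\pb zX_0$ of that order is a nonzero multiple of
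\[
\sum_{r\geq0}\frac{\del X'}{\del(\del^rn)}\,(\la+\del)^rz.
\]
Its highest power of $\la$ shows that $X'$ is independent of $n$. This holds for every current, which is a contradiction.

By the Jacobi identity, the claim applies to $S_0=\pb[\mu]PQ_0$. This element is invariant, of weight $2e$, and has $\Delta=2$, so (M1) gives its types. The terms of $S$ with $\Delta=0$ have type $s$, and they define $\gamma$.

It remains to show that the part $X$ of $\pb[\mu]PQ_1$ with $\Delta=1$ vanishes. In \eqref{eq:jacobi} for $(z,P,Q)$, take the terms with $\Delta=0$ in the coefficient of $\e$. The right-hand side gives nothing, by (M3) and \eqref{eq:Delta}. In $\pb z{S_0}$ the first bracket already costs a factor $\e$, so there is no contraction and a vector survives. What is left is $\pb zX_0=0$, so $X$ contains no currents. But $X$ is invariant, so its terms have type $sn$ with $n$ a current. Hence $X=0$.
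\end{proof}

\subsection{The critical level}

\begin{prop}\label{prop:level}
For every vector $v$, the part of $\pb{v_a}{v_b}_1$ with $\Delta=0$ has order at least $1$. For $v=p$ it equals $\delta_{ab}(2\la+\del)s$ modulo terms of order $2$.
\end{prop}
\begin{proof}
By equivariance this part is proportional to $\delta_{ab}$, so skewsymmetry forces its order zero term to vanish. Skewsymmetry also shows that, modulo order $2$, it equals $\delta_{ab}\,\ell\la$ for $v=k$ and $\delta_{ab}\,\ell'(\la+\del/2)s$ for $v=p$, for some $\ell,\ell'\in\CC$.

In \eqref{eq:jacobi} for $(k_a,p_b,p_c)$, take the terms of type $s$ and order $1$ in the coefficient of $\e$. If the inner bracket is $\pb\cdot\cdot_1$, the outer one preserves $\Delta$. There is then no contribution, because $\pb kp_1$ has $\Delta\geq1$ and $\pb ks_0=0$. A term with a contraction uses only standard brackets, and it vanishes because $\{k_a,s\}=0$. So the inner bracket is standard and the outer one is $\pb\cdot\cdot_1$. This gives
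\[
\eta_{abc}\,\ell\la=\eta_{abc}\,\ell'(\la+\mu+\sigma/2)-\eta_{abc}\,\ell'(\mu+\sigma/2),
\]
that is, $\ell'=\ell$.

Next, in \eqref{eq:jacobi} for $(k_a,P,Q)$, take the terms with $\Delta=1$ and order $1$ in the coefficient of $\e$. By (M1) and equivariance, $\pb{k_a}P$ has $\Delta\geq3$ and $\pb{k_a}Q$ has $\Delta\geq2$. By \eqref{eq:Delta} both are divisible by $\e$, and the right-hand side gives nothing.

On the left-hand side only $S_0$ contributes, by Lemma \ref{lem:S}. To lower $\Delta$ one needs a contraction or the constant term of $\pb{k_a}{k_b}_1$. Either one has order at least $1$. So we may replace $S_0$ by $\Omega$ and take all other brackets to be standard. Using \eqref{eq:wick} and $\eta_{abc}\eta_{cbl}=-2\delta_{al}$, the terms $p\cdot p$, $s\,k\cdot k$ and $s\,h\cdot h$ contribute
\[
-2\la\,sk_a,\qquad(2\ell-2)\la\,sk_a,\qquad0
\]
respectively. Their sum is zero, so $\ell=2$.
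\end{proof}

\subsection{The obstruction}

For $n\in\ft$ and $u\in\{s,P,Q,h_a\}$, write the terms of type $u$ in $\pb nu$ as $a^n_u(\la,\del)u$. The series $a^n_u$ is linear in $n$, and its constant term is $\wt(u)(n)$ modulo $\e$. By equivariance, $a^n_h:=a^n_{h_a}$ does not depend on $a$. For $\varphi\in K[[\mu,\sigma]]$, put
\[
\Dd_n\varphi=a^n_s(\la,\sigma)\,\varphi(\mu,\sigma+\la)-a^n_P(\la,-\la-\mu)\,\varphi(\la+\mu,\sigma)-a^n_Q(\la,\mu+\sigma)\,\varphi(\mu,\sigma).
\]
Let $\widetilde\Gamma(\mu,\sigma,\tau_1,\tau_2)$ be the coefficient of $s\,h\cdot h$ in $S(\mu)$. Here $\tau_1,\tau_2$ stand for $\del$ acting on the two factors $h$, and $\widetilde\Gamma$ is symmetric in them. Put $\Gamma(\mu,\sigma)=\widetilde\Gamma(\mu,\sigma,0,0)$. Its constant term is $1$ modulo $\e$, so it is invertible.

\begin{prop}\label{prop:equations}
For every $n\in\ft$,
\begin{align}
\Dd_n\Gamma&\equiv-2\,a^n_h(\la,0)\,\widetilde\Gamma(\mu,\sigma,\la,0)&&\text{modulo }\e^2,\label{eq:Gamma}\\
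\Dd_n\gamma&\equiv-3\,e(n)\,\e^2\la(\la+\sigma)&&\text{modulo order }3.\label{eq:gamma}
\end{align}
\end{prop}
\begin{proof}
We use the Jacobi identity
\begin{equation}\label{eq:nPQ}
\pb n{S(\mu)}=\pb[\la+\mu]{\pb nP}Q+\pb[\mu]P{\pb nQ}.
\end{equation}
We compare the terms of type $s\,h\cdot h$ modulo $\e^2$, and the terms of type $s$.

\emph{The right-hand side.} By (M1) and \eqref{eq:Delta}, $\pb nP=a^n_P(\la,\del)P+\e X$, where each monomial of $X$ contains $P$ and at least one neutral factor. The bracket of $X$ with $Q$ has $\Delta\geq3$ modulo $\e$. Its coefficient of $\e$ has no term of type $s$: without a contraction, $P$ or a neutral factor survives, and with one contraction $\Delta\geq2$. So $X$ affects neither comparison. The same holds with $P$ and $Q$ exchanged. We may therefore replace the right-hand side by
\[
a^n_P(\la,-\la-\mu)\,S(\la+\mu)+a^n_Q(\la,\mu+\del)\,S(\mu).
\]

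\emph{Terms of type $s\,h\cdot h$ on the left.} If $u$ is $s$ or a component of a vector, then $\pb nu_0$ has type $u$, by \eqref{eq:Delta} and equivariance. Moreover $\pb nu$ has $\Delta\geq\Delta(u)$, by (M2). Modulo $\e^2$, only the terms of $S$ with $\Delta=2$ can contribute, and they do so without contractions. They have type $p\cdot p$, $s\,v\cdot v$, or $s$ times two currents. The Leibniz rule changes only one factor, so only the type $s\,h\cdot h$ contributes. At $\tau_1=\tau_2=0$ it gives
\[
a^n_s(\la,\sigma)\,\Gamma(\mu,\sigma+\la)+2\,a^n_h(\la,0)\,\widetilde\Gamma(\mu,\sigma,\la,0).
\]
This proves \eqref{eq:Gamma}.

\emph{Terms of type $s$ on the left.} We go through the summands of \eqref{eq:S}. The first gives $a^n_s(\la,\sigma)\gamma(\mu,\sigma+\la)$. The summand $\e^2S_2$ gives nothing, because $\pb n\cdot_0$ preserves $\Delta$. The summand $\e S_1$ gives nothing either. Indeed, one more factor $\e$ allows one contraction or one bracket $\pb nu_1$, and each lowers $\Delta$ by at most $1$. For $u=P$ this uses (M1).

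In $\pb n{S_0}$ the first bracket does not lower $\Delta$. To pass from $\Delta=2$ to $\Delta=0$ modulo $\e^3$, that bracket must be $\pb nu_0$, and it must be followed by one of the following:
\begin{enumerate}[(i)]
\item two contractions with $\pb\cdot\cdot_0$;
\item one contraction of the two vector factors, using the part of $\pb\cdot\cdot_1$ with $\Delta=0$.
\end{enumerate}
Each possibility has order at least $2$; for (ii) this is Proposition \ref{prop:level}. Modulo order $3$ we may therefore replace $S_0$ by $\Omega$, and every $\pb\cdot\cdot_0$ by the standard bracket.

A nonzero standard bracket of two vectors contains a vector, so (i) gives nothing. In (ii), the standard bracket with $n$ only rescales a factor, so no reordering occurs. It kills the neutral vectors, so only $p\cdot p$ contributes, through the integral in \eqref{eq:wick}. By Proposition \ref{prop:level}, the terms of type $s$ in $\e\,e(n)\int_0^\la\pb[\nu]{p_b}{p_b}\,d\nu$ are, modulo order $3$,
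\[
3\,e(n)\,\e^2\int_0^\la(2\nu+\del)s\,d\nu=3\,e(n)\,\e^2\la(\la+\del)s.
\]
This proves \eqref{eq:gamma}.
\end{proof}

The right-hand side of \eqref{eq:Gamma} is controlled by the action of $\ft$ on $h$, which is shared by the three blocks. We use this to remove it in one of them.

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Let $R=\CC[\e,\la]/(\e^2,\la^3)$, with maximal ideal $\mathfrak m$. Extend $n\mapsto a^n_h(\la,0)$ to an $R$-linear map $\alpha\colon R\otimes\ft\to R$, and let $\mathfrak a$ be its image. Since $R$ has two generators over the principal ideal domain $\CC[\la]$, so does $\mathfrak a$. Hence the kernel $\ft_0$ of $\ft\to\mathfrak a/\mathfrak m\mathfrak a$ has codimension at most $2$. Every $n\in\ft_0$ is the reduction modulo $\mathfrak m$ of some $\tilde n\in\ker\alpha$.

The three planes $\langle e_i,f_i\rangle\subset\ft^*$ are independent, so the annihilator of $\ft_0$ meets at most two of them nontrivially. Fix a block whose plane it meets trivially. Then there are $n',n''\in\ft_0$ on which $(f,2e-f)$ takes the values $(1,0)$ and $(0,1)$. Note that $e(n')=e(n'')=\frac12$.

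Let $n$ be $n'$ or $n''$. Take the linear combination of the equations of Proposition \ref{prop:equations} prescribed by $\tilde n$, with its coefficients lifted to $K[\la]$. Modulo order $3$ we obtain
\[
\Dd_{\tilde n}\Gamma\equiv0\pmod{\e^2},\qquad\Dd_{\tilde n}\gamma\equiv-\tfrac32\e^2\la(\la+\sigma).
\]
Put $g=\gamma/\Gamma$, which is divisible by $\e$. Subtract $g(\mu,\sigma+\la)$ times the first equation from the second. Modulo order $3$ this gives
\begin{equation}\label{eq:system}
A^{\tilde n}_P\big(g(\mu,\sigma+\la)-g(\la+\mu,\sigma)\big)+A^{\tilde n}_Q\big(g(\mu,\sigma+\la)-g(\mu,\sigma)\big)\equiv-\tfrac32\e^2\la(\la+\sigma),
\end{equation}
where $A^{\tilde n}_P=a^{\tilde n}_P(\la,-\la-\mu)\Gamma(\la+\mu,\sigma)$ and $A^{\tilde n}_Q=a^{\tilde n}_Q(\la,\mu+\sigma)\Gamma(\mu,\sigma)$.

The equations \eqref{eq:system} for $n'$ and $n''$ form a linear system for the two differences of $g$. Its matrix is the identity modulo the ideal $(\e,\la,\mu,\sigma)$, and this ideal kills the right-hand side modulo order $3$. Inverting the matrix, we find
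\begin{equation}\label{eq:contradiction}
g(\mu,\sigma+\la)-g(\mu,\sigma)\equiv-\tfrac32\e^2(\la^2+\la\sigma)\qquad\text{modulo order }3.
\end{equation}
On the left, the coefficient of $\la\sigma$ is twice that of $\la^2$. On the right, the two coefficients are equal and nonzero. So the deformation $V$ does not exist. The statement about chiralizations follows from Remark \ref{oss:definition}, and the statements about degrees from Proposition \ref{prop:poisson} and the table.
\end{proof}

\begin{oss}
In the arc lift, $X=2\del^2s-(\del s)^2/s$ satisfies $\pb dX=2X+4\la(\la+\del)s$. So the right-hand side of \eqref{eq:gamma} could be cancelled by adding $-\frac34\e^2X$ to $S$, if $s$ were invertible. The last step of the proof says that no polynomial can take the place of $X$.
\end{oss}

\subsection{$C_2$-algebras}

A vertex algebra with $C_2$-algebra $\Bb$ need not be freely generated. We show that its relations do not affect the coefficients used above.

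\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Suppose that $U/C_2(U)=\Bb$. Li's filtration \cite{Li05} is a decreasing filtration with $U^0=U$, $U^1=C_2(U)$ and $\del U^i\subset U^{i+1}$. It satisfies $U^i{}_{(r)}U^j\subset U^{i+j-r-1}$ for all $r$, and $U^i{}_{(r)}U^j\subset U^{i+j-r}$ for $r\geq0$. Its associated graded is a Poisson vertex algebra, generated as a differential algebra by $U/C_2(U)$. It is therefore a quotient of the arc lift of $\Bb$.

Let $W$ be the completion of $U$. The proof of Lemma \ref{lem:symmetry} applies with this filtration in place of $E$ and with the condition on degrees omitted. The monomials span $W$ topologically. So we can choose expansions of the brackets of generators that are additive in the weight, equivariant, and standard in order zero. Define $\pb uv_j$ to be the part of order $j$. The expansion rule holds with $\e=1$, and each contraction raises the order by one. Thus the computations above apply, with $\e^j$ marking the terms of order $j$. We only have to justify the comparisons of coefficients.

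We claim that a series of monomials which vanishes in $W$ has no term with $\Delta\leq1$ and at most one derivative. Its order zero part vanishes because $U/U^1=\Bb$. So its order one part $\sum_uc_u\del u$, with $c_u\in\Bb$, is zero in $U^1/U^2$. Applying $x_{(1)}$ for a generator $x$ gives
\[
\sum_uc_u\{x,u\}=0\quad\text{in }\Bb.
\]
This condition is homogeneous for $\Delta$. In a component with $\Delta\leq1$, we have $c_{P_i}=0$, and $c_u\in\CC[Z]$ whenever $\Delta(u)=1$. Taking $x\in Z$ shows that $c_u=0$ for the currents. Taking $x=P_i$ then gives $c_{Q_i}=0$. Taking $x\in\kk$ gives $c_u=0$ for the vectors. Finally, taking $x\in\ft$ gives $c_u=0$ for $u\in Z$. This proves the claim.

Here $S_0=\Omega$, and the remaining steps of Lemma \ref{lem:S} and Proposition \ref{prop:level} compare only coefficients covered by the claim. So does the proof of \eqref{eq:gamma}, except for the coefficient of $\sigma^2$. Hence
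\[
\Dd_n\gamma\equiv-3\,e(n)\,\la(\la+\sigma)\qquad\text{modulo $\sigma^2$ and order $3$},
\]
where $\gamma$ has no constant term. Let $b\mu+c\sigma$ be the linear part of $\gamma$. In order $1$ we get $(c-b)f(n)+c\,(2e-f)(n)=0$ for all $n$, so $b=c=0$. In order $2$, with $n=d/2$, the quadratic part $\gamma_2$ then satisfies
\[
\gamma_2(\mu,\sigma+\la)-\gamma_2(\mu,\sigma)\equiv-\tfrac32(\la^2+\la\sigma)\qquad\text{modulo }\sigma^2.
\]
As in \eqref{eq:contradiction}, the coefficients of $\la^2$ and $\la\sigma$ give a contradiction.
\end{proof}

\end{document}
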